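# Anti-Kibble-Zurek behavior of a quantum Ising chain at all noise correlation times: A common resonance and a sharp factor of two between Gaussian and dichotomous noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent numerical study found that the defect density induced by dichotomous Markov noise (DMN) in a quenched Ising chain peaks at a finite correlation time. It attributed this generalized stochastic resonance to non-Gaussian statistics. We solve the problem for weak noise and slow quenches. We prove one asymptotic formula for the defect density, with no fitted constants, that holds uniformly over all correlation times. It covers DMN, Gaussian colored noise (GCN), and any number of identical telegraph fluctuators. The resonance curve is explicit, has exactly one maximum, and is the same for all these noises, so the monotonic law proposed for GCN is incorrect. For slow noise, the critical point multiplies the reported scaling by a logarithm. Non-Gaussian statistics enter at leading order only through the cutoff of this logarithm. Consequently, GCN asymptotically produces between one and two times as many defects as DMN with the same spectrum, and both bounds are attained.

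## I. Introduction

A system ramped through a continuous phase transition is left with defects, whose density is described by the Kibble-Zurek (KZ) mechanism [1,2]. In the transverse-field Ising chain this density decays as $\tau_q^{-1/2}$ with the quench time $\tau_q$ [3]. Noise in the control field adds a contribution $\Delta n$ that grows with $\tau_q$. This anti-Kibble-Zurek (AKZ) behavior was found for white noise in Ref. [4], and analytical approximations for fast and white noise followed [5,6].

For noise of variance $A^2$ and finite correlation time $\tau_n$, Sadeghizade, Jafari and Langari [7] proposed the GCN law

$$\Delta n=bA^2\tau_q^2\arctan(c\tau_n/\tau_q),\tag{1}$$

with fitted constants $b$ and $c$. It increases with $\tau_n$. Yang and Li [8] then studied DMN numerically. They found $\Delta n\sim A^2\tau_q\tau_n$ for fast noise, $\Delta n\sim A^2\tau_q/\tau_n$ for slow noise, and a maximum near $\tau_n=0.3$. Comparing with Eq. (1), they interpreted this generalized stochastic resonance (GSR) as a non-Gaussian effect of rare switching events, of the kind discussed in Ref. [9].

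The closest analytical results are perturbative. Malla, Mishchenko and Raikh [10] computed the noise-induced Landau-Zener probability to order $A^2$ for arbitrary correlation time. It is governed by the noise spectrum at the instantaneous gap. Related calculations appear in Refs. [11,12]. The golden-rule exponent used below is the one familiar from these works. Such expansions do not control the critical modes, whose gap is smaller than the noise amplitude or the KZ scale, or whose occupation saturates.

Here we control all modes. We obtain the defect density for every $\tau_n$ and every relation between the small parameters $A$ and $1/\tau_q$. This proves the resonance of Ref. [8], extends it to Gaussian noise, and corrects the slow-noise scaling. It also determines how much the defect density can depend on statistics beyond the power spectrum.

Section II sets up the exact averaged dynamics. Section III states the main theorem and its consequences, and Sec. IV summarizes. The longer proofs are in the appendices.

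## II. Noise-Averaged Dynamics

### A. A family of noises containing DMN and GCN

Let $\eta=\sum_{i=1}^M\eta_i$ be a sum of independent stationary telegraph signals, as in Ref. [13]. Each takes the values $\pm\alpha$, with $\alpha=A/\sqrt M$, and switches at rate $\gamma/2$, with $\gamma=1/\tau_n$. The case $M=1$ is DMN. By $M=\infty$, $\alpha=0$ we mean the Ornstein-Uhlenbeck process, that is, GCN. For every $M$,

$$\langle\eta(t)\eta(0)\rangle=A^2e^{-|t|/\tau_n}.$$

Each of these noises is a reversible Markov process. With $D=\gamma A^2$, its generator is

$$Lf=\frac\gamma2\sum_i[f(\eta-2\eta_i)-f(\eta)]\quad(M<\infty),\qquad Lf=-\gamma\eta f'+Df''\quad(M=\infty).\tag{2}$$

The polynomials $X_0=1$, $X_1=\eta$, $X_2=\eta^2-A^2$ and $X_3=\eta X_2-2(A^2-\alpha^2)\eta$ satisfy

$$LX_j=-j\gamma X_j,\qquad\langle X_j^2\rangle\le j!\,A^{2j}.\tag{3}$$

Indeed, for finite $M$, $X_j$ is the sum of $\eta_{i_1}\cdots\eta_{i_j}$ over distinct indices. For GCN it is a Hermite polynomial.

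### B. Transverse-field quantum Ising chain

The Hamiltonian is

$$H=-\sum_j\sigma_j^x\sigma_{j+1}^x-g(t)\sum_j\sigma_j^z,\qquad g=g_0+\eta,\qquad g_0=2-vt,\tag{4}$$

with $v=2/\tau_q$ and $0\le t\le\tau_q$. A global spin rotation maps this to the ramp from $-2$ to $0$ used in Refs. [7,8]. As in those works, the chain starts in the noise-free ground state, and defects are counted in the noise-free final eigenbasis.

The Jordan-Wigner transformation [3] gives a two-level Hamiltonian $2\mathbf b\cdot\boldsymbol\sigma$ for each $k\in(0,\pi)$, where

$$\mathbf b(g)=(s,0,x),\quad s=\sin k,\quad x=g-\cos k,\quad\epsilon=|\mathbf b|,\quad\mathbf e=\mathbf b/\epsilon.$$

Write the state of the mode as $(1-\mathbf r\cdot\boldsymbol\sigma)/2$. Then $\dot{\mathbf r}=4\mathbf b\times\mathbf r$ and $\mathbf r(0)=\mathbf e(2)$. In the thermodynamic limit,

$$n=\frac1\pi\int_0^\pi p_k\,dk,\qquad p_k=\frac{1-\mathbf e(0)\cdot\langle\mathbf r(\tau_q)\rangle}{2}.\tag{5}$$

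We denote the noise-free values by $n_0$ and $p_k^0$, and set $\Delta n=n-n_0$ and $\Delta p_k=p_k-p_k^0$.

### C. Master equations for DMN and GCN

Introduce the antisymmetric matrices $\Omega=4\mathbf b(g_0)\times$ and $Z=4\hat{\mathbf z}\times$. Let $\mathbf R(t,\eta)$ be the mean of $\mathbf r(t)$ given $\eta(t)=\eta$. It obeys the exact stochastic Liouville equation [14]

$$\partial_t\mathbf R=(L+\Omega+\eta Z)\mathbf R,\qquad|\mathbf R|\le1.\tag{6}$$

By Eq. (3), the moments $\mathbf m_j=\langle X_j\mathbf r\rangle$ satisfy $\dot{\mathbf m}_j=(\Omega-j\gamma)\mathbf m_j+Z\langle\eta X_j\mathbf r\rangle$. These are Shapiro-Loginov relations [15]. In particular,

$$\dot{\mathbf m}_0=\Omega\mathbf m_0+Z\mathbf m_1,\qquad\dot{\mathbf m}_1=(\Omega-\gamma)\mathbf m_1+Z(A^2\mathbf m_0+\mathbf m_2).\tag{7}$$

For DMN, $\mathbf m_2=0$, and Eq. (7) is the DMN master equation of Ref. [8].

The GCN equation of Refs. [7,8] is Eq. (7) with both $\mathbf m_2$ and $\Omega\mathbf m_1$ deleted. The second deletion discards the propagator contained in the functional derivative in Novikov's formula [16]. This is harmless as $\tau_n\to0$, but otherwise it changes the result already at order $A^2$. The true difference between the two noises is of order $A^4$.

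**Proposition 1.** *For all $A$, $\tau_n$, $\tau_q$ and $M$,*

$$|n-n_{\rm DMN}|\le184\,A^4\tau_n^3\tau_q.$$

*Proof.* For $j\ge1$ we have $\mathbf m_j(0)=0$. Since $\Omega$ generates rotations and $\|Z\|=4$, it follows that $|\mathbf m_j|\le(4\tau_n/j)\sup_t|\langle\eta X_j\mathbf r\rangle|$. Therefore

$$|\mathbf m_1|\le4A^2\tau_n,\qquad|\mathbf m_3|\le\tfrac43\sqrt6\,A^4\tau_n,\qquad|\mathbf m_2|\le2\tau_n\sup_t\big(|\mathbf m_3|+2A^2|\mathbf m_1|\big)\le23A^4\tau_n^2.\tag{8}$$

Let $\dot{\mathbf q}=(\Omega-\gamma)\mathbf q+Z\mathbf m_2$ with $\mathbf q(0)=0$, so that $|\mathbf q|\le92A^4\tau_n^3$. Let $\delta\mathbf m_j$ denote the differences from the DMN moments. The pair $(\delta\mathbf m_0,(\delta\mathbf m_1-\mathbf q)/A)$ starts at zero. It evolves under an antisymmetric matrix plus damping, with source $(Z\mathbf q,0)$. Hence $|\delta\mathbf m_0|\le368A^4\tau_n^3\tau_q$, and Eq. (5) gives the claim. ∎

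## III. Anti-Kibble-Zurek Behavior at All Correlation Times

### A. The defect density

Define

$$\mu=\frac1{4\tau_n},\qquad\zeta=\frac Dv=\frac{A^2\tau_q}{2\tau_n},\qquad\Lambda_k=\zeta\int_0^2\frac{s^2\,dg}{\epsilon^2(\epsilon^2+\mu^2)},$$

$$n_{\rm b}=\frac1{2\pi}\int_{k_0}^\pi\big(1-e^{-\Lambda_k}\big)\,dk,\qquad k_0=\tau_q^{-1/2}+\alpha.\tag{9}$$

Throughout, $\simeq$ means that the ratio of the two sides tends to one.

**Theorem.** *Let $A\to0$ and $\tau_q\to\infty$, at arbitrary relative rates.*

*(a) Uniformly in $0<\tau_n<\infty$ and $1\le M\le\infty$,*

$$\boxed{\;n\simeq\frac1{2\pi\sqrt{\tau_q}}+\frac{13}{96}A^2\min(1,\tau_n)+n_{\rm b}\;}\tag{10}$$

*(b) For every fixed $T$, $\Delta n\simeq n_{\rm b}$ uniformly in $\tau_n\le T$ and in $M$, however small $\Delta n/n_0$ may be.*

*(c) If also $\tau_n\to\infty$ and $\zeta\to0$, then*

$$n_{\rm b}\simeq\frac{A^2\tau_q}{8\tau_n}\ln\frac1{k_*},\qquad k_*=\max\big(\sqrt v,\ \gamma,\ \zeta,\ \alpha\big).\tag{11}$$

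Any sequence of parameters has a subsequence in one of three regimes:

1. $\tau_n$ is bounded.
2. $\tau_n\to\infty$, and $\zeta$ is bounded away from zero.
3. $\tau_n\to\infty$ and $\zeta\to0$.

It therefore suffices to prove the theorem along such sequences. Appendix A treats regime 1, and Appendix B treats the other two.

The first term of Eq. (10) is the KZ density. The second comes from the mismatch between the noisy and noise-free eigenbases at the ends of the ramp. It matters only for nearly static noise. The third counts excitations created during the ramp. The number of fluctuators appears only in the lower limit $k_0$.

### B. Generalized stochastic resonance for both DMN and GCN

If $A^2\tau_q\to0$, we may linearize the exponential in part (b). For every $M$, and uniformly in $\tau_n\le T$, this gives $\Delta n\simeq A^2\tau_qF(\tau_n)$, where

$$F(\tau_n)=\frac1\mu\left[\frac34-\int_0^2\frac{2\,dg}{\big(\sqrt{(g+1)^2+\mu^2}+\sqrt{(g-1)^2+\mu^2}\big)^2}\right].\tag{12}$$

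Appendix C derives this form and proves the following.

**Proposition 2.** *$F$ has exactly one stationary point $\tau_n^*$. It is the global maximum, and $\tau_n^*>1/4$. Moreover, $F\simeq3\tau_n$ as $\tau_n\to0$, and $F\simeq(\ln\tau_n)/(8\tau_n)$ as $\tau_n\to\infty$.*

Suppose in addition that $A^2\tau_q^{3/2}$ stays bounded away from zero, so that the noise competes with the KZ term. Part (a) and the bound $n_{\rm b}\le A^2\tau_qF$ then show that $\Delta n/(A^2\tau_q)-F\to0$ uniformly over all $\tau_n$. The global maximizer of $\Delta n$ thus converges to $\tau_n^*$, for GCN as well as for DMN.

For orientation, Simpson's rule with eight intervals, evaluated by hand, gives $F\approx0.381$, $0.387$ and $0.378$ at $\tau_n=1/4$, $5/16$ and $5/12$. No proof relies on these values. They place $\tau_n^*$ near $0.32$, in agreement with the turning point reported for DMN [8].

At fixed $\tau_n$ and large $\tau_q$, Eq. (1) would give $F=bc\,\tau_n$. The fitted product $bc=0.88\times3.40\approx2.99$ [7] matches the exact white-noise slope $3$. At finite $\tau_n$, Eq. (1) is incompatible with Proposition 2.

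Minimizing Eq. (10) over $\tau_q$ at fixed $\tau_n$ also gives the prefactors of the optimal-quench law of Ref. [4] for colored noise:

$$\tau_q^{\rm opt}\simeq(4\pi A^2F)^{-2/3},\qquad n_{\min}\simeq\frac3{4\pi}(4\pi A^2F)^{1/3}.$$

### C. Logarithmic law in the slow-noise regime

Equation (11) shows that the scaling $A^2\tau_q/\tau_n$ of Ref. [8] lacks a divergent factor. Modes with $k_*\ll k\ll1$ gain an excitation probability $\pi\zeta/(4k)$, so every decade of momentum contributes equally.

Four effects can end this growth at small $k$:

- Below $\sqrt v$, the ramp itself is nonadiabatic.
- Below $\gamma$, the minimum gap lies in the flat part of the noise spectrum.
- Below $\zeta$, the occupation saturates.
- Below $\alpha$, a single switch can carry the field across the whole avoided crossing.

Only the last effect depends on the noise statistics.

### D. The size of effects beyond the power spectrum

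**Corollary.** *As $A\to0$ and $\tau_q\to\infty$, uniformly in $\tau_n$,*

$$1-o(1)\le\frac{n_{\rm GCN}}{n_{\rm DMN}}\le2+o(1).\tag{13}$$

*Every value in $[1,2]$ occurs as a limit of this ratio.*

*Proof.* The lower bound holds because $n_{\rm b}$ decreases with $k_0$.

In regimes 1 and 2, the appendices show that $k_0$ does not affect $n_{\rm b}$ at leading order, so the ratio tends to one. The same is true in regime 3 unless $k_*=A$ for DMN. In that case, use $k_*\ge\zeta$ for GCN, together with

$$\frac\zeta4\ln\frac1\zeta=\frac\zeta2\ln\frac1A+\frac\zeta4\ln\frac{A^2}\zeta\le2\cdot\frac\zeta4\ln\frac1A+\frac{A^2}{4e}.$$

Since $1/(4e)<13/96$, Eqs. (10) and (11) give the upper bound.

Finally, take $\tau_q=A^{-4}$ and $\tau_n=A^{-2-\beta}$ with $1\le\beta\le2$. Then $\zeta=A^\beta/2$, and

$$n_{\rm DMN}\simeq\frac{A^\beta}8\ln\frac1A,\qquad n_{\rm GCN}\simeq\beta\,\frac{A^\beta}8\ln\frac1A.\qquad∎$$

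A leading-order difference requires $\zeta\ll A$, or equivalently $\gamma A/v\ll1$. This means that a switch is unlikely while the ramp is within a distance $A$ of the critical point. The sparse realizations emphasized in Refs. [8,9] therefore do have a non-Gaussian signature: they lower the defect density, by at most one half. The resonance occurs independently of them.

## IV. Summary

Equation (10) gives the leading defect density of the weakly noisy, slowly quenched Ising chain at every correlation time. The resonance is determined by the power spectrum and is shared by DMN and GCN. Slow noise produces a critical logarithm. Non-Gaussian statistics change its cutoff, within the sharp bounds of Eq. (13).

The theorem is asymptotic and does not cover noise amplitudes of order one. When $\tau_n\to\infty$ and also $\Delta n\ll n_0$, it determines $n$ but not the small difference $\Delta n$ separately.

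## Appendix A: Bounded correlation time

Here and in Appendix B, we remove oscillating terms by adding small corrections to observables. This is the perturbed test function method [17].

Let $\tau_n\le T$, and put $w=A^2\tau_n$ and $\kappa=\min(1,w\tau_q)$. Let $\mathbf u(t)$ solve $\dot{\mathbf u}=\Omega\mathbf u$ with $\mathbf u(\tau_q)=\mathbf e(0)$. For $f=\mathbf u\cdot\mathbf m_0$ we have

$$f(0)=1-2p_k^0,\qquad f(\tau_q)=1-2p_k,\qquad\dot f=\mathbf u\cdot Z\mathbf m_1.$$

Equation (8) and the inequality $\Lambda_k\le16w\tau_q$ give, for all $k$,

$$|\Delta p_k|\le8\kappa,\qquad1-e^{-\Lambda_k}\le16\kappa.\tag{A1}$$

Now fix $k\in(0,\pi)$. In this appendix, constants may depend on $k$ and $T$, and $\mathbf e$ and $\epsilon$ are evaluated at $g_0$. The gap is at least $4s$, so the adiabatic theorem [18] gives $\mathbf u=\mathbf e+O(v)$.

With $U$ the noise-free propagator, Eq. (7) yields

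$$\mathbf m_1(t)=\int_0^te^{-\gamma t'}\,U(t,t-t')\,Z\,(A^2\mathbf m_0+\mathbf m_2)(t-t')\,dt'.$$

Insert Eq. (8) and the estimates

$$\mathbf m_0(t-t')=U(t,t-t')^{-1}\mathbf m_0(t)+O(wt'),\qquad U(t,t-t')=e^{\Omega(t)t'}+O(vt'^2).$$

Extending the integral to infinity gives

$$Z\mathbf m_1=wQ\,\mathbf m_0+O\big(w(A^2+v+e^{-\gamma t})\big),\qquad Q=\gamma\int_0^\infty e^{-\gamma t'}Ze^{\Omega t'}Ze^{-\Omega t'}dt'.$$

Both $Q$ and $\partial_gQ$ are bounded. The vector $Z\mathbf e$ is perpendicular to $\mathbf e$ and has length $4s/\epsilon$. Therefore

$$-w\,\mathbf e\cdot Q\mathbf e=\frac{16A^2s^2}{\epsilon^2}\int_0^\infty e^{-\gamma t'}\cos(4\epsilon t')\,dt'=\frac{Ds^2}{\epsilon^2(\epsilon^2+\mu^2)}\equiv\Gamma.$$

Note that $\int_0^{\tau_q}\Gamma\,dt=\Lambda_k$, and that $cw\le\Gamma\le16w$ for some $c>0$.

Since $\Omega$ is invertible on the plane perpendicular to $\mathbf e$, we can write $wQ^{\mathsf T}\mathbf e=-\Gamma\mathbf e+w\Omega^{\mathsf T}\mathbf d$, with $\mathbf d$ and $\partial_g\mathbf d$ bounded. Also,

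$$\frac d{dt}(\mathbf d\cdot\mathbf m_0)=\mathbf d\cdot\Omega\mathbf m_0+O(v+w).$$

The corrected observable $\tilde f=f-w\,\mathbf d\cdot\mathbf m_0$ thus obeys

$$\dot{\tilde f}=-\Gamma\tilde f+O\big(w(A^2+v+e^{-\gamma t})\big).$$

Integrate this equation, using $\Gamma\ge cw$, $f(0)=1+O(v)$ and $w=O((A^2+v)\kappa)$. The result is

$$\Delta p_k=\tfrac12\big(1-e^{-\Lambda_k}\big)+O\big((A^2+v)\kappa\big).$$

After division by $\kappa$, Eq. (A1) permits dominated convergence in $k$. The interval $[0,k_0]$ contributes $O(k_0\kappa)$, whereas $n_{\rm b}/\kappa$ is bounded below. This proves part (b).

Part (a) in regime 1 follows because $A^2\min(1,\tau_n)\le w=o(\kappa)$ and $n_0\simeq1/(2\pi\sqrt{\tau_q})$. The last relation is the result of Ref. [3]. For the present finite ramp it also follows from Lemmas 1 and 2 below with $A=0$.

## Appendix B: Slow noise

### 1. Basic estimates

Functions of $g$ are now evaluated at the noisy field $g_0+\eta$, unless an argument is shown. Put

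$$\theta=\arctan(x/s),\qquad a=\partial_g\theta=s/\epsilon^2,\qquad\mathbf e_\perp=\mathbf e\times\hat{\mathbf y}.$$

Then $\partial_g\mathbf e=a\mathbf e_\perp$ and $\partial_g\mathbf e_\perp=-a\mathbf e$. The letter $C$ denotes absolute constants.

Let $\mathcal E(f,h)=-\langle f\cdot Lh\rangle$ and $\mathcal E(f)=\mathcal E(f,f)$. This form is symmetric and nonnegative. For finite $M$, the Cauchy-Schwarz inequality gives

$$\mathcal E(f)=\frac\gamma4\sum_i\big\langle|f(\eta-2\eta_i)-f(\eta)|^2\big\rangle\le D\,\big\langle|f'(\tilde\eta)|^2\big\rangle.\tag{B1}$$

Here $\tilde\eta$ is $\eta$ with one summand replaced by a uniform variable on $[-\alpha,\alpha]$. For GCN, $\mathcal E(f)$ equals the right side with $\tilde\eta=\eta$.

By Fubini's theorem, for either $\eta$ or $\tilde\eta$,

$$\int_0^{\tau_q}\big\langle|\eta|^j|h(g_0+\eta)|\big\rangle dt\le\frac{A^j}v\int_{\mathbb R}|h|\,dg,\qquad j=0,1,2.\tag{B2}$$

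We use this together with $\int_{\mathbb R}\epsilon^{-p}dg\propto s^{1-p}$ for $p>1$.

In particular, $\int\mathcal E(\mathbf e)\,dt\le\pi\zeta/(2s)$. Across one switch, $|\Delta\mathbf e|^2\le2|\Delta\theta|$ and $\int_{\mathbb R}|\Delta\theta|\,dg=2\pi\alpha$. This gives the second bound $\pi\zeta/\alpha$. Hence

$$\int_0^{\tau_q}\mathcal E(\mathbf e)\,dt\le\frac{C\zeta}{s+\alpha}.\tag{B3}$$

For a smooth vector field $\mathbf u(t,\eta)$, Eq. (6) gives

$$\frac d{dt}\langle\mathbf u\cdot\mathbf R\rangle=\big\langle(\partial_t\mathbf u-4\mathbf b\times\mathbf u)\cdot\mathbf R\big\rangle-\mathcal E(\mathbf u,\mathbf R).\tag{B4}$$

It also gives $\frac d{dt}\langle|\mathbf R|^2\rangle=-2\mathcal E(\mathbf R)$. For any unit vector field $\mathbf u$ we have $|\mathbf R|^2\ge2\mathbf u\cdot\mathbf R-1$. Since $|\mathbf R|=1$ initially,

$$\int_0^t\mathcal E(\mathbf R)\,dt'\le\min\big(\tfrac12,\ 1-\langle\mathbf u\cdot\mathbf R\rangle_t\big).\tag{B5}$$

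The excitation probability in the noisy eigenbasis is

$$P(t)=\tfrac12\big(1-\langle\mathbf e\cdot\mathbf R\rangle\big)=\tfrac14\big\langle|\mathbf r-\mathbf e|^2\big\rangle.$$

At $g_0=0$ and $g_0=2$ we have $\epsilon(g_0)\ge1$, so $|\mathbf e(g_0+\eta)-\mathbf e(g_0)|\le2|\eta|$. Thus

$$P(0)\le A^2,\qquad\big|\sqrt{p_k}-\sqrt{P(\tau_q)}\big|\le A.\tag{B6}$$

Next, given a scalar $\psi(t,\eta)$, take $\mathbf u=\phi\hat{\mathbf y}$ with $\phi=\psi/(4\epsilon)$. Equations (B4) and (B5) yield

$$\left|\int_0^t\langle\psi\,\mathbf e_\perp\cdot\mathbf R\rangle dt'\right|\le2\sup_{t'}\langle|\phi|\rangle+\int_0^t\langle|\partial_t\phi|\rangle dt'+\left(2P(t)\int_0^t\mathcal E(\phi)\,dt'\right)^{1/2}.\tag{B7}$$

Finally, suppose $s\ge\alpha$. Then $\epsilon$ changes by at most a factor of three across a switch. Taylor expansion of $L\mathbf e$ in Eq. (B4) gives

$$\frac d{dt}\langle\mathbf e\cdot\mathbf R\rangle=\big\langle(-Da^2\mathbf e+\Psi\mathbf e_\perp+\mathbf j)\cdot\mathbf R\big\rangle,\tag{B8}$$

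$$\Psi=-(v+\gamma\eta)a+D\,\partial_ga,\qquad|\mathbf j|\le CD\alpha s/\epsilon^4.$$

### 2. Regime 2

Fix $k$, and let $G(t)=\exp[-\int_t^{\tau_q}Da(g_0)^2dt']$. Since $a(g_0)$ is bounded below, $\int DG\,dt=O(1)$.

Use $G$ as an integrating factor in Eq. (B8). The terms $D[a(g_0)^2-a^2]\mathbf e$ and $\mathbf j$ contribute $O(A)$. Equation (B7) with $\psi=G\Psi$ bounds the remaining term by $O(v+\gamma)$. Here we used $\int\dot G\,dt\le1$ and $\mathcal E(\Psi/\epsilon)=O(D(v+\gamma)^2)$.

With Eq. (B6), this gives $1-2p_k=G(0)+o(1)$. Because $\mu\to0$, we have $-\ln G(0)\simeq\Lambda_k$, and so $G(0)-e^{-\Lambda_k}\to0$. Bounded convergence gives $n=n_{\rm b}+o(1)$. In this regime $n_{\rm b}$ is bounded away from zero, which proves Eq. (10).

### 3. Four lemmas for regime 3

**Lemma 1 (all modes).** *For all parameters,*

$$P(t)\le C\left[P(0)+\frac v{s^2}+\frac\zeta{s+\alpha}\right],\qquad p_k\le C\left[A^2+\frac v{s^2}+\frac\zeta{s+\alpha+\gamma}\right].$$

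*The first bound also holds for the initial condition $\mathbf R=\mathbf e$, for which $P(0)=0$.*

*Proof.* We may assume $s^2\ge v$. Equation (B4) with $\mathbf u=\mathbf e$ reads

$$2\dot P=\langle va\,\mathbf e_\perp\cdot\mathbf R\rangle+\mathcal E(\mathbf e,\mathbf R).$$

Apply Eq. (B7) with $\psi=va$, for which $\phi=v\cos^3\theta/(4s^2)$. This is a 1-Lipschitz function of $\mathbf e$, so $\mathcal E(\phi)\le\mathcal E(\mathbf e)$. Using Eq. (B5) for the other term, we get

$$P(t)\le P(0)+\frac v{2s^2}+\left(2P(t)\int\mathcal E(\mathbf e)\,dt'\right)^{1/2}.$$

Equation (B3) now gives the first bound. With Eq. (B6), it also gives the second when $\gamma\le s+\alpha$.

Otherwise $s<\gamma$. Take the noise-independent field $\mathbf u=\mathbf e(g_0)-\phi(g_0)\hat{\mathbf y}$. It satisfies

$$\partial_t\mathbf u-4\mathbf b\times\mathbf u=-\dot\phi\,\hat{\mathbf y}-\eta Z\mathbf u,\qquad\int_0^{\tau_q}|Z\mathbf u|^2dt\le Cs/v.$$

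Moreover,

$$|\langle\eta\mathbf R\rangle|=|\mathcal E(\eta,\mathbf R)|/\gamma\le\sqrt{D\,\mathcal E(\mathbf R)}/\gamma.$$

Equation (B5) with the unit vector $\mathbf e(0)$ gives $\int_0^{\tau_q}\mathcal E(\mathbf R)\,dt\le2p_k$. Integrating Eq. (B4), we find

$$p_k\le Cv/s^2+C\big(p_k\zeta s/\gamma^2\big)^{1/2}.$$

Hence $p_k\le C(v/s^2+\zeta/\gamma)$. ∎

**Lemma 2 (KZ modes).** *Let $A$, $v$ and $\zeta/\sqrt v$ tend to zero, with $s=q\sqrt v$ and $q>0$ fixed. Then $p_k\to e^{-2\pi q^2}$ if $k<\pi/2$, and $p_k\to0$ if $k>\pi/2$.*

The noise amplitude here may be much larger than the width $\sqrt v$ of the crossing.

*Proof.* Put $\xi=x/\sqrt v$ and $\mathbf B=(q,0,\xi)$. At fixed $\eta$, use $\xi$ in place of $t$, and set $\mathbf R=0$ outside the ramp. Let $\bar{\mathbf R}(\xi)$ be the average of $\mathbf R$ over $\eta$ at fixed $\xi$, so that $|\bar{\mathbf R}|\le1$.

Let $\mathbf u(\xi)$ be smooth and bounded, with $\mathbf u'\in L^2$ and $\mathbf u'+4\mathbf B\times\mathbf u\in L^1$. Equations (B1) and (B2) give

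$$\int\mathcal E(\mathbf u)\,dt\le\frac\zeta{\sqrt v}\,\|\mathbf u'\|_2^2\to0.$$

By Eqs. (B4) and (B5),

$$\langle\mathbf u\cdot\mathbf R\rangle_0-\langle\mathbf u\cdot\mathbf R\rangle_{\tau_q}=\int(\mathbf u'+4\mathbf B\times\mathbf u)\cdot\bar{\mathbf R}\,d\xi+o(1).\tag{B9}$$

Let $\mathbf S$ be any weak-$*$ limit point of $\bar{\mathbf R}$. At both ends of the ramp, $|\xi|\to\infty$ in probability. Compactly supported $\mathbf u$ therefore show that $\mathbf S'=-4\mathbf B\times\mathbf S$. This is the noise-free Landau-Zener equation. Along the chosen subsequence, the right side of Eq. (B9) tends to $[\mathbf u\cdot\mathbf S]_{-\infty}^{+\infty}$.

The fields

$$\mathbf u=h(\xi)\left(\mathbf e-\frac q{4|\mathbf B|^3}\hat{\mathbf y}\right)$$

are admissible whenever $h$ is smooth and $h'$ has compact support.

For $k<\pi/2$, the ramp runs from $\xi\to+\infty$ to $\xi\to-\infty$. Choosing for $h$ a step in either direction, and using Eq. (B6), we find

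$$(\mathbf e\cdot\mathbf S)(+\infty)=1,\qquad(\mathbf e\cdot\mathbf S)(-\infty)=\lim(1-2p_k).$$

Since $|\mathbf S|\le1$, $\mathbf S$ is the solution that starts in the ground state. For the Hamiltonian $2(\xi\sigma^z+q\sigma^x)$ swept at unit rate, the Landau-Zener excitation probability is $e^{-2\pi q^2}$ [19]. This is the limit of $p_k$.

For $k>\pi/2$, reaching a fixed $\xi$ requires $\eta\le-1+o(1)$. Thus $\mathbf S=0$, and the choice $h=1$ gives $p_k\to0$. ∎

**Lemma 3 (adiabatic modes).** *Let $s\ge k_*$. Put $\delta=k_*/s$, $\lambda=\zeta/s$, $\nu=v/s^2$ and $\chi(g)=\int_{-\pi/2}^{\theta(g)}\cos^2\theta'\,d\theta'$. Then*

$$\left|P(\tau_q)-P(0)-\frac\lambda2\big\langle\chi(2+\eta)-\chi(\eta)\big\rangle\right|\le C\big(\nu+\lambda\sqrt\delta+A^2\delta\big).$$

*Proof.* We have $\lambda\le\delta\le1$ and $\nu\le\delta^2$. Lemma 1 gives $P\le C(A^2+\nu+\lambda)$.

Integrate Eq. (B8). Since $Da^2=-\lambda\,\partial_t\chi$, replacing $\mathbf e\cdot\mathbf R$ by $1$ in the first term gives the stated main term. Three errors remain.

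*The jump remainder.* Equation (B2) gives $\int\langle|\mathbf j|\rangle dt\le C\lambda\alpha/s\le C\lambda\delta$.

*The transverse term.* Apply Eq. (B7) with $\phi=\Psi/(4\epsilon)$. Since $D=\zeta v\le v\epsilon$,

$$|\phi|+\frac\epsilon v|\partial_t\phi|\le C(v+\gamma|\eta|)\frac s{\epsilon^3},\qquad|\partial_\eta\phi|\le C\gamma\frac s{\epsilon^3}+C(v+\gamma|\eta|)\frac s{\epsilon^4}.$$

The identity $\gamma^2A^2=\gamma\zeta v$ gives $\gamma A/s^2\le\sqrt{\delta\lambda\nu}\le\delta^2$. The first two terms of Eq. (B7) are therefore at most

$$C(v+\gamma A)/s^2\le C(\nu+\lambda\delta).$$

Also $\int\mathcal E(\phi)\,dt\le C\lambda\delta^2$, so the third term is at most $C\delta(A^2+\nu+\lambda)$.

*The replacement of $\mathbf e\cdot\mathbf R$ by $1$.* Equation (B4) with $\mathbf u=\chi\mathbf e$ gives

$$\big\langle-\partial_t\chi\,(1-\mathbf e\cdot\mathbf R)\big\rangle=-\frac d{dt}\big\langle\chi(1-\mathbf e\cdot\mathbf R)\big\rangle+\langle\chi va\,\mathbf e_\perp\cdot\mathbf R\rangle+\mathcal E(\chi\mathbf e,\mathbf R).$$

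The time integral of the first term on the right is at most $\pi A^2$. That of the second is at most $C(\nu+\sqrt\lambda)$, by Eq. (B7). That of the third is at most $C\sqrt\lambda$, by Eq. (B5) and $\int\mathcal E(\chi\mathbf e)\,dt\le C\lambda$. The replacement error is nonnegative and thus at most $C\lambda(A^2+\sqrt\delta)$. ∎

**Lemma 4 (final measurement).** *Let $A\to0$ with $\zeta+v=o(A^2)$. For fixed $s_0>0$,*

$$\int_{s\ge s_0}[p_k-P(\tau_q)]\,dk=\frac{A^2}4\int_{s\ge s_0}a(0)^2\,dk+o(A^2).$$

*Proof.* All estimates are uniform for $s\ge s_0$. Let $\mathcal U(t)$ be the orthogonal matrix of the propagator between the noisy frames $(\mathbf e,\mathbf e_\perp,\hat{\mathbf y})$ at times $0$ and $t$.

Lemma 1 with $P(0)=0$ gives $\langle1-\mathcal U_{11}\rangle=o(A^2)$, uniformly in $t$. By orthogonality, $\mathcal U_{12}$ and $\mathcal U_{21}$ are $o(A)$ in root mean square.

Write $\eta_{\rm in}=\eta(0)$ and $\eta_{\rm f}=\eta(\tau_q)$. The prepared and measured directions are tilted from the noisy $\mathbf e$ by the angles $-a(2)\eta_{\rm in}+O(\eta_{\rm in}^2)$ and $-a(0)\eta_{\rm f}+O(\eta_{\rm f}^2)$. Expanding in these angles gives

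$$p_k-P(\tau_q)=\tfrac14A^2a(0)^2-\tfrac12a(0)a(2)\big\langle\eta_{\rm in}\eta_{\rm f}\,\mathcal U_{22}(\tau_q)\big\rangle+o(A^2).\tag{B10}$$

We show that the middle term integrates to $o(A^2)$. Start $\mathbf r$ at $\mathbf e_\perp$, and define

$$\Phi=4\int_0^t\epsilon\,dt',\qquad W=e^{i\Phi}(\mathbf e_\perp+i\hat{\mathbf y})\cdot\mathbf r.$$

The phase cancels the precession, so Dynkin's formula gives

$$\frac d{dt}\langle W\rangle=\big\langle e^{i\Phi}\big(va\,\mathcal U_{12}+\mathbf r\cdot L\mathbf e_\perp\big)\big\rangle.$$

The time integral is $o(A)+O(\gamma A\tau_q)$. It tends to zero, because $\gamma A\tau_q=2\zeta/A$. Since $W(0)=1$ and $|W|\le1$, we obtain $W\to1$ in mean square. Hence $\mathcal U_{22}-\cos\Phi\to0$ in mean square.

With probability at least $1-\sqrt A$, we have $\int|\eta|\,dt\le\sqrt A\,\tau_q$. The function $g/\epsilon$ is bounded and Lipschitz in $g$. On this event, at $t=\tau_q$ and for small $A$,

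$$\partial_k\Phi=4s\int_0^{\tau_q}\frac g\epsilon\,dt\ge c\,\tau_q,\qquad\partial_k^2\Phi=O(\tau_q),$$

with $c>0$. Integration by parts gives $\int_{s\ge s_0}a(0)a(2)\cos\Phi\,dk=O(1/\tau_q)$. The complementary event contributes $O(A^{9/4})$ to Eq. (B10), by the Cauchy-Schwarz inequality and $\langle\eta^4\rangle\le3A^4$. ∎

### 4. Completion of regime 3

Here $k_*\to0$. We first prove part (c). Extending the integral in $\Lambda_k$ to the real line gives

$$\Lambda_k\le\frac{\pi\zeta s}{\sqrt{s^2+\mu^2}\,\big(s+\sqrt{s^2+\mu^2}\big)}.$$

Thus $1-e^{-\Lambda_k}\le C\zeta/(k+k_*)$ on $[k_0,\pi/2]$. For $k\ge\pi/2$ we have $\epsilon\ge1$ along the noise-free ramp, so $\Lambda_k\le2\zeta$. For $k_*\ll k\ll1$ we have $1-e^{-\Lambda_k}\simeq\pi\zeta/(2k)$. Integration gives $n_{\rm b}\simeq\frac14\zeta\ln(1/k_*)$, which is Eq. (11).

For part (a), put $n_*=\sqrt v+A^2+\zeta\ln(1/k_*)$. Passing to a subsequence, we may assume that each of $\zeta/\sqrt v$ and $A^2/n_*$ either tends to zero or stays bounded away from zero. Fix $K>1$ and split Eq. (5) into three ranges.

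*The range $s\le K\sqrt v$.* If $\zeta/\sqrt v\to0$, Lemma 2 and bounded convergence give

$$\frac{\sqrt v}\pi\int_0^Ke^{-2\pi q^2}dq+o(\sqrt v)=\frac1{2\pi\sqrt{\tau_q}}+O(\sqrt v/K)+o(\sqrt v).$$

Otherwise $\sqrt v=o(n_*)$, and both this range and the KZ term are negligible.

*The range $K\sqrt v\le s\le Kk_*$.* Lemma 1 and $p_k\le1$ give $p_k\le C(A^2+v/s^2+\zeta/k_*)$. The contribution is at most

$$C\big(Kk_*A^2+\sqrt v/K+K\zeta\big)=O(\sqrt v/K)+o(n_*).$$

*The range $s\ge Kk_*$.* The error in Lemma 3 integrates to $O(\sqrt v/K)+O(\zeta)+o(A^2)$.

The average $\langle\chi(2+\eta)-\chi(\eta)\rangle$ is bounded. It tends to $\pi/2$ as $(k,A)\to(0,0)$, and to $0$ as $(k,A)\to(\pi,0)$. The main term of Lemma 3 therefore contributes $\frac14\zeta\ln(1/k_*)+o(n_*)$.

Next, $a(0)=\sin k$ and $a(2)=\frac12\sum_{m\ge1}2^{-m}\sin mk$. Their mean squares over $k$ are $1/2$ and $1/24$. Since $P(0)/A^2\to a(2)^2/4$ boundedly, $P(0)$ contributes $A^2/96+o(A^2)$.

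It remains to integrate $p_k-P(\tau_q)$. By Eq. (B6), its modulus is at most $A^2+2A\sqrt{P(\tau_q)}$. By Lemma 1, $\int P(\tau_q)\,dk=O(n_*)$ on this range. There are two cases.

- If $A^2=o(n_*)$, the Cauchy-Schwarz inequality shows that the contribution is $o(n_*)$.
- Otherwise $n_*=O(A^2)$, which implies $\zeta+v=o(A^2)$. The part $s\le s_0$ contributes $O(\sqrt{s_0}\,A^2)$, and Lemma 4 applies to the rest. Letting $s_0\to0$ gives $A^2/8+o(A^2)$.

In both cases the contribution is $A^2/8+o(n_*)$.

Adding the three ranges and letting $K\to\infty$, we obtain

$$n=\frac1{2\pi\sqrt{\tau_q}}+\left(\frac1{96}+\frac18\right)A^2+\frac\zeta4\ln\frac1{k_*}+o(n_*).$$

Together with part (c), this is Eq. (10). The theorem is proved. ∎

## Appendix C: Shape of the resonance curve

By definition, $A^2\tau_qF=\frac1{2\pi}\int_0^\pi\Lambda_k\,dk$, so

$$F=\frac\mu\pi\int_0^2dg\int_0^\pi\frac{s^2\,dk}{\epsilon^2(\epsilon^2+\mu^2)}.$$

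Equation (12) follows from partial fractions, the relation $\epsilon^2=1+g^2-2g\cos k$, and

$$\frac1\pi\int_0^\pi\frac{\sin^2k\,dk}{p-q\cos k}=\frac2{(\sqrt{p+q}+\sqrt{p-q})^2}.$$

Letting $\mu\to\infty$ gives $F\simeq3\tau_n$.

Now use $\epsilon$ as an integration variable:

$$F=\int_0^3\varrho(\epsilon)\,\frac{\mu\,d\epsilon}{\epsilon^2+\mu^2}.$$

For $\epsilon<1$, use polar coordinates in the $(s,x)$ plane. For $\epsilon>1$, use the single positive root $g=\cos k+\sqrt{\epsilon^2-s^2}$. This gives

$$\varrho(\epsilon)=\begin{cases}\displaystyle\frac1\pi\int_0^\pi\frac{\sin^2\varphi\,d\varphi}{\sqrt{\epsilon^{-2}-\sin^2\varphi}},&\epsilon<1,\\[3ex]\displaystyle\frac1{\pi\epsilon}\int_0^\pi\frac{\sin^2k\;\mathbf 1[\epsilon^2\le5-4\cos k]}{\sqrt{\epsilon^2-\sin^2k}}\,dk,&\epsilon>1.\end{cases}$$

Since $\varrho\simeq\epsilon/2$ at small $\epsilon$, we have $F\simeq\frac12\mu\ln(1/\mu)$ as $\mu\to0$. This is the stated slow-noise limit.

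The function $\varrho$ increases on $(0,1)$, diverges logarithmically at $1$, and decreases afterwards. Each set $\{\varrho>h\}$ is therefore an interval $(e^{u_-},e^{u_+})$ with $u_-<0<u_+$. Also $\varrho(1/\epsilon)>\varrho(\epsilon)$ for $\epsilon>1$, so $|u_-|>u_+$.

With $\ell=\ln\mu$, integration over the levels $h$ gives

$$F=\int_0^\infty dh\int_{u_-}^{u_+}\frac{du}{2\cosh(u-\ell)}.$$

We may differentiate under the integral because $\int\varrho\,d\epsilon/\epsilon<\infty$. The result is

$$2\cosh\ell\,\frac{dF}{d\ell}=\int_0^\infty\left[\frac1{\cosh u_--\sinh u_-\tanh\ell}-\frac1{\cosh u_+-\sinh u_+\tanh\ell}\right]dh.$$

The integrand strictly decreases with $\ell$, so $dF/d\ell$ has at most one zero. Since $F$ is positive and vanishes at both ends, there is exactly one, and it is the maximum. At $\ell=0$ the integrand is negative because $|u_-|>u_+$. The maximum thus lies at $\mu<1$, that is, at $\tau_n^*>1/4$. This proves Proposition 2. ∎
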